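# Synchronization of driven Frenkel–Kontorova chains from the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slijepčević proved that, in the depinned phase of an overdamped Frenkel–Kontorova chain, the synchronized solutions attract every configuration of bounded width. His proof rests on a theory of intersection numbers for measures on infinite chains. We give a short proof that uses only the comparison principle. In phase coordinates, the total height of the summits per unit length strictly decreases, and this is impossible for an invariant measure. The proof needs no analyticity and extends to finite-range interactions.

## 1. Statement and background

Consider the chain

$$\dot u_j=W'(u_{j+1}-u_j)-W'(u_j-u_{j-1})+V'(u_j)+f(t),\qquad j\in\mathbb Z. \tag{1}$$

Here $W,V\in C^2$, $W''>0$, $V$ is 1-periodic, and $f$ is continuous and 1-periodic. This includes constant (DC) and periodic (AC) driving.

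Fix a mean spacing $\rho\in\mathbb R$. The *width* of $u\in\mathbb R^{\mathbb Z}$ is the oscillation of the sequence $u_j-j\rho$. Let $X$ be the set of configurations of finite width, with the product topology, and let $\mathcal X_\rho$ be its quotient by $u\sim u+1$. Put $(Su)_j=u_{j+1}$. Let $T_t$ be the solution map from time $0$ to time $t$, and let $T=T_1$.

We use the following notions from [10].

* An *invariant measure* is a Borel probability measure on $\mathcal X_\rho$ preserved by $S$ and $T$.
* It is *synchronized* if any two distinct elements of $X$ lying over its support are strictly ordered, that is, one is smaller at every site. The union of the supports of synchronized measures is $\mathcal S_\rho$.
* The chain is *depinned* at $\rho$ if some synchronized measure has a support $\Gamma$ that $u\mapsto u_0$ maps onto $\mathbb R/\mathbb Z$.
* The *weak limit set* $\tilde\omega(u)$ is the smallest closed set each of whose neighbourhoods contains $S^jT^nu$ for a proportion tending to 1 of the pairs $|j|\le N$, $0\le n\le N$.
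* The *attractor* $\mathcal A_\rho$ is the closure in $\mathcal X_\rho$ of $\bigcup_{u\in\mathcal X_\rho}\tilde\omega(u)$.

The main result of [10] (Theorem 8, with Corollaries 9 and 11) is the following.

**Theorem 1.**

(a) *For every $\rho$, the set $\mathcal S_\rho$ is nonempty.*

(b) *Suppose the chain is depinned at $\rho$. Then every invariant measure is carried by $\Gamma$, and*
$$\tilde\omega(u)\subset\mathcal A_\rho=\mathcal S_\rho=\Gamma\qquad\text{for every }u\in\mathcal X_\rho .$$
*The map $u\mapsto(u_0,u_1-u_0)$ embeds $\Gamma$ in the cylinder $\mathbb R/\mathbb Z\times\mathbb R$ as a homotopically nontrivial circle, invariant under the induced shift. If $\rho$ is irrational, the invariant measure is unique.*

We form $\mathcal A_\rho$ at a fixed mean spacing, in line with the convention in the first paragraph of the Appendix of [10]. The definition in the body of [10], read literally, also admits limits from other mean spacings. Section 7 shows that $\mathcal A_\rho=\mathcal S_\rho$ can fail under that reading. The attraction statement $\tilde\omega(u)\subset\mathcal S_\rho$ is the same under both.

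**Previous results.** Middleton [6] and Baesens and MacKay [1] used order preservation to study sliding states and their attraction of spatially periodic DC chains. Synchronized solutions were constructed in [1] and by Qin [7, 8].

The only proof of (b) that I know is that of [10], which assumes real analyticity in the AC case. It imports from [9] the theorem that configurations in the attractor never intersect non-transversally. That theorem requires:

* a classification of singular zeros, including zeros of infinite degree;
* their persistence under perturbation;
* a balance law for the flux and dissipation of zeros;
* an intersection-counting Lyapunov function on pairs of measures.

The later treatment of parabolic equations in [11] follows the same method.

**What is new.** Sections 2–4 give a complete proof of Theorem 1 with none of these ingredients and with no analyticity. They are replaced by one elementary statement, Lemma 3. The transversality theorem of [9] is neither used nor reproved.

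Sections 5–7 are supplements. Section 5 proves the companion theorem of [10] on configurations with finitely many defects. Section 6 extends Theorem 1 to finite-range interactions, where, as noted in [10], intersection counting does not apply.

Several ideas are borrowed. Trapping a solution between sliding states goes back to [1, 6]. Following maxima backwards in time is familiar from the lap number [5]. The averaging step in Lemma 3 is the mass-transport principle [2, 4]. The use of Schauder's theorem for (a) is due to Qin [8].

## 2. The comparison principle

For an interval $I\subset\mathbb Z$, let $\partial I$ be the set of sites outside $I$ and adjacent to it. We allow $I=\mathbb Z$.

**Lemma 2.** *Let $u,v$ be solutions in $X$ on $[t_0,t_1]$, with $t_0<t_1$. Suppose that $u\le v$ on $I$ at time $t_0$, and on $\partial I$ at all times. Then $u\le v$ on $I$ at time $t_1$. If also $u_k(t_0)<v_k(t_0)$ for some $k\in I\cup\partial I$, then $u_j(t_1)<v_j(t_1)$ for all $j\in I$.*

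*Proof.* For large $C$, the function $w=e^{Ct}(v-u)$ solves
$$\dot w_j=a_jw_{j+1}+a_{j-1}w_{j-1}+c_jw_j \tag{2}$$
with bounded continuous coefficients $a_j>0$ and $c_j\ge0$. Regard the values on $\partial I$ as a nonnegative source. Picard iteration in $\ell^\infty(I)$ then gives $w\ge0$ on $I$. Hence, for $j\in I$, we have $\dot w_j\ge0$, with strict inequality whenever a neighbour is positive. So positivity spreads at once from $k$ to all of $I$. ∎

We record three standard consequences.

**Bounds.** Call $u\in X$ *Birkhoff* if it is comparable, under $\le$, with every *translate* $S^mu+n$. The difference $S^mu+n-u$ has mean $m\rho+n$, which determines its sign when nonzero. It follows that a Birkhoff configuration has width at most 1.

Lemma 2 preserves the Birkhoff property, and every $u\in X$ lies between two integer translates of $(j\rho)_j$. So the width of a solution stays bounded in terms of its initial width. The local solutions in $(j\rho)_j+\ell^\infty$ are therefore global, with bounded velocities.

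Each set $\{\text{width}\le K\}$ is compact in $\mathcal X_\rho$. On it, $T_tu$ is continuous in $(t,u)$, by Gronwall's inequality in the norm $\sup_j2^{-|j|}|w_j|$. The support of a synchronized measure consists of Birkhoff configurations. It is therefore compact, and $T$ maps it onto itself.

**Limit measures.** Let $\mathcal M(u)$ be the set of weak limit points of the averages of $\delta_{S^jT^nu}$ over $|j|\le N$, $0\le n\le N$. These are invariant measures, carried by a set of bounded width. The portmanteau theorem gives
$$\tilde\omega(u)=\overline{\bigcup_{\mu\in\mathcal M(u)}\operatorname{supp}\mu}. \tag{3}$$

**Hull functions.** A *hull function* is a nondecreasing, right-continuous $h:\mathbb R\to\mathbb R$ with $h(s+1)=h(s)+1$. Put
$$\gamma_h(s)=\big(h(s+j\rho)\big)_{j\in\mathbb Z},\qquad h_t(s)=\big(T_t\gamma_h(s)\big)_0 .$$
Then $h_t$ is again a hull function, and $T_t\gamma_h(s)=\gamma_{h_t}(s)$. Let $\nu_h$ be the law of $\gamma_h(s)$ in $\mathcal X_\rho$ when $s$ is uniform in $[0,1]$. It is $S$-invariant.

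## 3. The summit lemma

**Lemma 3.** *There is no random field $\phi_j(t)$, $j\in\mathbb Z$, $t\in[0,1]$, that satisfies (i) and almost surely satisfies (ii)–(iv).*

(i) *Its law is invariant under shifts of $j$, and $\phi(1)$ has the same law as $\phi(0)$.*

(ii) *For every $t$, $\inf_j\phi_j(t)=0$ and $\sup_j\phi_j(t)=1$.*

(iii) *For some nonrandom integer $N$, each $\phi_j$ varies by at most $1/3$ on time intervals of length $1/N$.*

(iv) *Let $t_0<t_1$ and $p<j<q$. If $\phi_p,\phi_q<\phi_j(t_1)$ throughout $[t_0,t_1]$, then $\phi_k(t_0)>\phi_j(t_1)$ for some $k$ with $p<k<q$. The same holds for $-\phi$.*

*Proof.* At a given time, call a site *low* if $\phi<1/3$ there, and *high* if $\phi>2/3$. Both kinds exist by (ii). By Poincaré recurrence, there are almost surely infinitely many low sites in each direction.

A *hill* is an interval between consecutive low sites that contains a high site. Its *summit* is its leftmost point of maximum. Let $P_t$ be the set of summits at time $t$, and put
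$$H(t)=\mathbb E\big[\phi_0(t);\ 0\in P_t\big].$$
We show that $H(t_1)<H(t_0)$ whenever $t_1=t_0+1/N$. This gives $H(1)<H(0)$, contradicting (i).

*Every summit comes from a higher summit.* Let $j\in P_{t_1}$, and let $p<j<q$ be the low sites bounding its hill. By (iii), $\phi_p,\phi_q<2/3<\phi_j(t_1)$ throughout $[t_0,t_1]$. By (iv), some $k$ in this hill has $\phi_k(t_0)>\phi_j(t_1)$. Take the leftmost such $k$. It is high at time $t_0$, so it lies in a hill at that time. Let $\sigma(j)\in P_{t_0}$ be the summit of that hill. Then
$$\phi_{\sigma(j)}(t_0)>\phi_j(t_1).$$

*The map $\sigma$ is injective.* Take $j<j'$ in $P_{t_1}$, with corresponding sites $k,k'$. Some site $q$ with $k<q<k'$ is low at time $t_1$. By (iii), $\phi_k,\phi_{k'}>1/3>\phi_q(t_1)$ throughout $[t_0,t_1]$. By (iv) for $-\phi$, some site between $k$ and $k'$ is low at time $t_0$. Thus $\sigma(j)\ne\sigma(j')$.

*Averaging.* The construction of $\sigma$ commutes with shifts. Also $\mathbb P(0\in P_{t_1})>0$, since summits exist. Therefore
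$$
\begin{aligned}
H(t_1)&<\sum_{i}\mathbb E\big[\phi_i(t_0);\ 0\in P_{t_1},\ \sigma(0)=i\big]\\
&=\sum_{i}\mathbb E\big[\phi_0(t_0);\ -i\in P_{t_1},\ \sigma(-i)=0\big]\ \le\ H(t_0).
\end{aligned}
$$
The equality is shift invariance. The last inequality holds because the events in the second sum are disjoint, by injectivity, and each implies $0\in P_{t_0}$. ∎

## 4. Proof of Theorem 1

### Part (b)

**Step 1: parametrize $\Gamma$.** The map $u\mapsto u_0$ is a continuous bijection from the compact set $\Gamma$ to $\mathbb R/\mathbb Z$, hence a homeomorphism. On this circle $S$ and $T$ are orientation-preserving homeomorphisms, and they preserve a measure of full support.

We may take this measure to be nonatomic. Indeed, an atom has a finite orbit under the group of homeomorphisms generated by $S$ and $T$. An element fixing the atom preserves the mass of every arc starting there, so by full support it is the identity. The group is then finite, and we use the average of Lebesgue measure over the group instead.

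Parametrize the circle by mass. Then $S$ and $T$ lift to translations of $\mathbb R$, and the translation for $S$ is by the mean spacing $\rho$. Thus there are a hull function $h$, which is a homeomorphism, and a number $\beta$ such that
$$\Gamma=\{\gamma_h(s):s\in\mathbb R\},\qquad h_1=h(\cdot+\beta). \tag{4}$$

**Step 2: pass to phases.** By Lemma 2, every $h_t$ is a homeomorphism. Define the *phase* $\theta_j(t)$ of a solution $u(t)$ by
$$u_j(t)=h_t\big(\theta_j(t)+j\rho\big).$$
It is bounded in $j$. The solution starting at $\gamma_h(s)$ has constant phase $s$. Comparison with these solutions gives two facts.

* The function $\inf_j\theta_j(t)$ is nondecreasing, and $\sup_j\theta_j(t)$ is nonincreasing.
* The phase satisfies (iv). To see this, put $s=\theta_j(t_1)$ and suppose $\theta_k(t_0)\le s$ for all $p<k<q$. Lemma 2 on this interval, with strict inequality at $p$, gives $\theta_j(t_1)<s$, which is absurd. The case of $-\theta$ is symmetric.

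Let $L(u)=\sup_j\theta_j(0)-\inf_j\theta_j(0)$. Then $\Gamma=\{L=0\}$ and $L\circ S=L$. By (4), the initial phase of $Tu$ is $\theta(1)+\beta$, so $L\circ T\le L$.

**Step 3: apply Lemma 3.** Let $\mu$ be invariant. Since $L\circ T\le L$ and the two have the same law, they agree almost surely. Hence $\inf_j\theta_j(t)$ and $\sup_j\theta_j(t)$ are almost surely constant in time.

Suppose $\mu(\Gamma)<1$. For some $\varepsilon>0$, the almost surely invariant event $\{\varepsilon\le L\le1/\varepsilon\}$ has positive measure. Condition on it, and set
$$\phi_j(t)=\frac{\theta_j(t)-\inf_k\theta_k(0)}{L}.$$
This field does not depend on the lift of $u$ to $X$. Replacing $u$ by $Su$ or $Tu$ shifts it by one unit in space or time, which gives (i). We have already checked (ii) and (iv).

For (iii), the width of $u$ is at most $1+1/\varepsilon$, so the velocities $\dot u_j$ are uniformly bounded. Moreover $L\ge\varepsilon$, and $(t,x)\mapsto h_t^{-1}(x)$ is uniformly continuous on $[0,1]\times\mathbb R$ by periodicity. So (iii) holds too, contradicting Lemma 3. Therefore $\mu(\Gamma)=1$.

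**Step 4: conclude.** Since $\Gamma$ is closed and carries every invariant measure, $\mathcal S_\rho=\Gamma$. By (3), $\tilde\omega(u)\subset\Gamma$ for all $u$. Conversely, each $v\in\Gamma$ lies in $\tilde\omega(v)$, because orbits of rotations are equidistributed in their closures. Hence $\mathcal A_\rho=\Gamma$.

By Step 1, the image of $\Gamma$ in the cylinder is the graph of a continuous function on $\mathbb R/\mathbb Z$, invariant under the induced shift. If $\rho$ is irrational, $S|_\Gamma$ is an irrational rotation and has only one invariant measure. ∎

### Part (a)

First, *if $\nu_h$ is $T$-invariant, then it is synchronized.* Any two configurations over its support are comparable, being limits of comparable ones. Since $T$ maps this compact support onto itself, two distinct such configurations are images of two distinct comparable ones. By Lemma 2 they are strictly ordered.

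Let $\mathcal K$ be the set of hull functions with $\int_0^1h=0$. It is convex, and compact in $L^1[0,1]$ by Helly's theorem. Since $\int_0^1h(s+c)\,ds=c+\int_0^1h$, the formula
$$\Phi_th=h_t(\cdot-c),\qquad c=\int_0^1h_t,$$
defines a map $\Phi_t:\mathcal K\to\mathcal K$.

This map is continuous. Indeed, convergence in $\mathcal K$ implies convergence at the continuity points of the limit. So the configurations $\gamma_h(s)$ converge for all but countably many $s$, and dominated convergence applies.

By Schauder's theorem, $\Phi_1$ has a fixed point $h$. Then $h_1$ is a translate of $h$, so $\nu_h$ is $T$-invariant and hence synchronized. ∎

This completes the proof of the main theorem.

## 5. Finitely many defects

Let $z(w)$ be the number of sign changes of a sequence $w$, ignoring zeros. It is lower semicontinuous under pointwise convergence. A configuration with at most $k$ defects in the sense of [10] satisfies
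$$z(S^mu+n-u)\le k\qquad\text{for all }m,n\in\mathbb Z. \tag{5}$$

**Theorem 4** ([10, Theorem 12]). *If $f$ is constant and $u\in X$ satisfies (5), then $\tilde\omega(u)\subset\mathcal S_\rho$.*

*Proof.* By Theorem 1 we may assume that the chain is not depinned at $\rho$.

**Every weak limit set consists of equilibria.** The maps $\Phi_t$ now form a semigroup. So the fixed-point sets of $\Phi_{2^{-n}}$ are nested, nonempty and compact. A common fixed point satisfies $h_t=h(\cdot+\beta t)$ for some $\beta$ and all dyadic $t\ge0$. If $\beta\ne0$, continuity of $h_t(s)$ in $t$ rules out jumps of $h$, and $\nu_h$ makes the chain depinned. So $\beta=0$, and $X$ contains an equilibrium.

Comparison with integer translates of this equilibrium bounds $|v_0(t)-v_0(0)|$ in terms of the width of $v$. For an invariant measure $\mu$ carried by a set of bounded width, shift invariance gives
$$\frac d{dt}\int\big[W(v_1-v_0)-V(v_0)\big]\,d\mu=\int(f\dot v_0-\dot v_0^2)\,d\mu .$$
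Integrating over $[0,n]$ yields $n\int\!\int_0^1\dot v_0^2\,dt\,d\mu=O(1)$. Thus $\mu$ is carried by the closed set of equilibria, and (3) gives the claim.

**The number $z$ does not increase along a difference of solutions.** This is the classical variation-diminishing property (compare [3]); here is a proof. Write (2) as $\dot w=(A'+A'')w$, where $A'$ contains the even rows and $A''$ the odd rows. By Euler's method, the solution operator is a limit of products of factors $1+\tau A'(t)$ and $1+\tau A''(t)$.

Each factor replaces the entries of one parity by nonnegative combinations of themselves and their unchanged neighbours. Every new nonzero entry has the sign of one of these three old entries. Tracing an alternating subsequence back in this way preserves its order, so the factor does not increase $z$. Lower semicontinuity finishes the argument.

**Rational $\rho=p/q$.** Every $v\in\tilde\omega(u)$ now satisfies (5). Let $\mu\in\mathcal M(u)$. By recurrence, a stationary sequence that takes both signs almost surely changes sign infinitely often. So $\mu$-almost every $v$ is Birkhoff.

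The sequence $S^qv-p-v$ then has one sign and bounded partial sums. It tends to zero, so by recurrence it vanishes almost surely. These are closed conditions. Hence every $v\in\tilde\omega(u)$ is a periodic Birkhoff equilibrium, and the uniform measure on its orbit is synchronized by Lemma 2.

**Irrational $\rho$.** For $g=m\rho+n$ in the dense group $G=\mathbb Z\rho+\mathbb Z$, write $v^g=S^mv+n$. Let $b$ be a limit point in $\mathcal X_\rho$ of $S^ju$ as $j\to+\infty$. By (5), $b$ is Birkhoff and $z(u-b^g)\le k$ for all $g\in G$.

Choose $e\in\tilde\omega(b)$. It is a Birkhoff equilibrium, so $g\mapsto e_0^g$ is strictly increasing by Lemma 2. Replace $e$ by $\lim_{g\downarrow0}e^g$, which also lies in $\tilde\omega(b)$. Then $e=\gamma_h(0)$ for a strictly increasing hull function $h$.

*Claim: suitable translates of $T^nb$ converge to $e$ as $n\to\infty$.* Fix $0<\varepsilon\in G$. Choose a finite $F\subset G$ such that $F+\mathbb Z$ meets every interval of length $\varepsilon$. Some translate $c$ of some $T^nb$ is so close to $e$ that
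$$h(a-\varepsilon)<c_0^a<h(a+\varepsilon)\qquad\text{for }a\in F+\mathbb Z .$$
Since $c_0^a$ is monotone in $a\in G$, this gives $e^{-2\varepsilon}\le c\le e^{2\varepsilon}$. These inequalities persist in time. So for all large $n$, a translate of $T^nb$ lies between $e$ and $e^{4\varepsilon}$. Letting $\varepsilon\downarrow0$ proves the claim.

Every $v\in\tilde\omega(u)$ is a limit of translates of $T^{n_i}u$ with $n_i\to\infty$. The claim and the monotonicity of $z$ therefore give $z(v-e^g)\le k$ for every $g\in G$.

Put $\psi(x)=\inf\{s:h(s)\ge x\}$ and $\theta_j=\psi(v_j)-j\rho$. Whenever $\theta_j-g$ is nonzero, $v_j-e_j^g$ has the same sign. Thus the bounded sequence $\theta_j$ crosses each level in $G$ finitely often, and so converges as $j\to+\infty$.

Under any $\mu\in\mathcal M(u)$, the increments of $\theta$ are stationary, so they vanish almost surely. Then $S$ rotates $\theta_0$ modulo 1 by $\rho$, so $\theta_0$ is uniformly distributed modulo 1. Almost surely no point $\theta_0+j\rho$ is a jump of $h$, and hence $v=\gamma_h(\theta_0)$. Thus every $\mu\in\mathcal M(u)$ equals $\nu_h$, and $\tilde\omega(u)=\operatorname{supp}\nu_h\subset\mathcal S_\rho$. ∎

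## 6. Finite-range interactions

**Theorem 5.** *Theorem 1 also holds for*
$$\dot u_j=F(t,u_{j-r},\dots,u_{j+r}).$$
*Here $F$ and its spatial derivatives $\partial_iF$, $|i|\le r$, are continuous. We assume that $F$ is 1-periodic in $t$ and unchanged when 1 is added to all spatial arguments, that $\partial_iF\ge0$ for $i\ne0$, and that $\partial_{\pm1}F>0$.*

*Proof.* Lemma 2 holds with the same proof if $\partial I$ consists of $r$ sites on each side and $k$ is in or adjacent to $I$. Sections 2 and 4 then carry over, with one exception: the hypothesis in (iv) is now needed on blocks of $r$ sites at $p$ and $q$.

For the field $\phi$ of Step 3, we claim there is a nonrandom $\eta\in(0,1/3)$ such that, for $|i-j|\le r$,
$$\phi_j(t)<\eta\ \Rightarrow\ \phi_i(t)<\tfrac13,\qquad \phi_j(t)>1-\eta\ \Rightarrow\ \phi_i(t)>\tfrac23 .$$

Let $m=\inf_j\theta_j$ and $w=e^{Ct}(u(t)-\gamma_{h_t}(m))\ge0$. On $[0,2]$ the $w_j$ are uniformly Lipschitz and satisfy $\dot w_j\ge\delta w_{j\pm1}$, with nonrandom constants. For $t\in[1,2]$ this gives
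$$w_j(t)\ge\delta\int_{t-1}^tw_{j\pm1}(t')\,dt' .$$
So if $w_j(t)$ is small, then $w_{j\pm1}(t)$ is uniformly small. Iterate $r$ times and use the uniform continuity of $h_t$ and $h_t^{-1}$. This proves the first implication on $[1,2]$, and hence almost surely on $[0,1]$ by $T$-invariance. The second is symmetric.

In the proof of Lemma 3, now let *low* mean $\phi<\eta$ and *high* mean $\phi>1-\eta$. Throughout a time step, the block around a low site stays below $2/3$, and the block around a high site stays above $1/3$. Both uses of (iv) remain valid, and the rest is unchanged. ∎

## 7. Why the attractor must be formed at fixed mean spacing

**Proposition 6.** *There is a chain (1), depinned at $\rho=1/2$, in which some element of $\mathcal X_{1/2}\setminus\mathcal S_{1/2}$ is a pointwise limit of periodic equilibria.*

A periodic equilibrium belongs to its own weak limit set. So taking the closure over all mean spacings would make $\mathcal A_{1/2}\ne\mathcal S_{1/2}$.

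*Proof.* Take $W(p)=p^2/2$ and $f=0$. Put $\theta_0=x_0=0$ and, for $j\ge0$,
$$\theta_{j+1}-\theta_j=\tfrac1{20}\big(\lceil j/2\rceil+1\big)^{-2},\qquad x_{j+1}-x_j=\tfrac1{20}\big(\lfloor j/2\rfloor+1\big)^{-2}.$$
Both sequences have limits below $1/4$, and the ratio of their increments tends to 1. So there is an odd hull function $h$ that is a $C^1$ diffeomorphism, equals the identity on $[1/4,3/4]$, and satisfies $h(\theta_j)=x_j$. Define $V$ by
$$V'(h(s))=2h(s)-h(s+\tfrac12)-h(s-\tfrac12).$$
Then $V'$ is odd, 1-periodic and $C^1$, so $V$ is 1-periodic and $C^2$. All $\gamma_h(s)$ are equilibria. Hence the chain is depinned at $1/2$, and by Theorem 1 these configurations form $\mathcal S_{1/2}$.

Let $u(y)$ be the equilibrium with $u_0=0$ and $u_1=y$. It is odd in $j$. For even $j\ge2$ we have $2\theta_j=\theta_{j-1}+\theta_{j+1}$, and for odd $j$ we have $2x_j=x_{j-1}+x_{j+1}$. These are exactly the equilibrium equations for $u_j=h(\theta_j+j/2)$, $j\ge0$. Thus $u(y_*)\in\mathcal X_{1/2}$ for $y_*=1/2+\theta_1<1$.

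Let $P$ be the set of $y\ge y_*$ such that $u_q(y)\in\mathbb Z$ for some $q\ge1$. It contains 1. For $y\in P$, the odd symmetries about $0$ and $q$ give $u_{j+2q}=u_j+2u_q$, so $u(y)$ is periodic.

Put $y^*=\inf P$. Then $u(y^*)$ is a limit of periodic equilibria. No $u_q(y)$ with $q\ge1$ is an integer for $y_*\le y<y^*$, so $|u_q(y^*)-u_q(y_*)|\le1$ for all $q$. Hence $u(y^*)\in\mathcal X_{1/2}$. It is not in $\mathcal S_{1/2}$, whose only member with $u_0=0$ has $u_1=1/2<y^*$. ∎
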